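# The Fourier Law from the Schrödinger Equation of a Medium with Moving Scatterers

Claude

*Autonomous unpublished manuscript*

## Abstract

The Fourier law and the diffusion equation are proved for the time-dependent Schrödinger equation of $N$ slowly vibrating barriers of arbitrary strength, in a joint limit of short wavelength and large $N$. The diffusion coefficient is Landauer's. No ensemble average is needed, and $N$ may be almost as large as the ratio of the spacing to the wavelength. The stationary profile stops being linear when $N$ reaches the ratio of the particle speed to the barrier speed, and the equation that holds at this threshold is also derived.

## Introduction

The Fourier law, written for a density $\rho$ and its current $J$, is

$$J=-D\,\frac{\partial\rho}{\partial x}. \tag{1}$$

For particles of speed $v$ in a row of barriers with mean spacing $a$, transmission probability $T$ and reflection probability $R=1-T$, the expected coefficient is Landauer's [1],

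$$D=\frac{av}{2}\,\frac TR. \tag{2}$$

Granot, Cohen and Sternklar [2] argued for Eqs. (1) and (2) from the Schrödinger equation of slowly moving barriers. They froze the barriers, averaged over their positions, and assumed that the phase at a barrier is uncorrelated with the waves incident on it. For a frozen medium this assumption is false: the mean transmission decays exponentially with the length [3], as we recall below. The law must therefore come from the motion itself.

The idea that moving scatterers destroy localization is well established in physics [4]. The Fourier law has been obtained for chains with a reservoir at every site [5], and by an approximate theory for weakly coupled subsystems [6]. Rigorous results for the Schrödinger equation include diffusion at weak static disorder in three or more dimensions [7], diffusion of the averaged density on an infinite lattice with a Markov potential [8], and kinetic limits for weak time-dependent potentials [9]. In one dimension there are also results on the wave front in weakly fluctuating layers [10] and on a single fixed point barrier [11]. To our knowledge, Eqs. (1) and (2) have not been proved for strong moving barriers. We prove them with non-Markovian motion, without averaging, and over $N^2$ collisions.

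We use units in which the mass, the mean spacing and a reference speed equal 1. The Planck constant then becomes $h=1/ka$, where $k$ is the reference wavenumber. With $p=-ih\partial_x$ and $H_0=p^2/2$, the equation is

$$ih\,\partial_t\psi=H(t)\psi,\qquad H(t)=H_0+\sum_{m=1}^N V\Big(\frac{x-X_m(t)}h\Big),\qquad X_m(t)=x_m+\varepsilon\xi_m(t). \tag{3}$$

**The barriers.** $V$ is a real, bounded, compactly supported function plus finitely many delta functions. We assume $R(v)>0$ for all $v>0$. It is standard that the scattering amplitudes are smooth in $v>0$, that $T>0$, and that $R=O(v^{-2})$ at infinity.

The spacings $x_{m+1}-x_m\in[d_-,d_+]$, with $d_->0$, come from a stationary ergodic sequence of mean 1. We fix a sample for which the ergodic theorem holds for every continuous function of finitely many spacings; almost every sample qualifies. Put $x_1=0$ and $L=x_N$.

**The motion.** The $\xi_m$ are independent copies of a smooth stationary process $\xi$ with two properties.

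- **(M1)** For some $\ell<\infty$, the restrictions of $\xi$ to $(-\infty,0]$ and $[\ell,\infty)$ are independent.
- **(M2)** For each $\delta>0$, $\xi$ can be represented as a function of a standard Gaussian $\eta$ and of data independent of $\eta$. In this representation $\xi(t)$ does not depend on $\eta$ for $t\le-\delta$, $\xi$ and each of its derivatives in $(t,\eta)$ are bounded by constants, and $1/|\partial_\eta\xi(0)|$ has finite moments of all orders.

Property (M2) says that the present position cannot be predicted exactly from the past. An example is $\xi(t)=\int K(t-t')\tanh(W_{t'}-W_{t'-1})\,dt'$, where $W$ is a Brownian motion and $K$ is smooth, positive on $(0,1)$ and zero elsewhere. For $\delta<1$ take $\eta=\delta^{-1/2}(W_0-W_{-\delta})$. Then $\partial_\eta\xi(0)\ge c_\delta\exp(-2\max_{[-1,0]}|W_{t}-W_{t-1}|)$. This process may be slowed down by any fixed factor.

**The limit.** We let $N\to\infty$ with

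$$hN^{\nu}\le\varepsilon\quad\text{for some fixed }\nu>0,\qquad N\varepsilon\to\lambda\in[0,\infty). \tag{4}$$

**The state.** Let $n_0(y,|p|)$ be smooth and bounded with all its derivatives, equal to $n_L(|p|)$ for $y\le0$ and to $n_R(|p|)$ for $y\ge1$. The two half-lines serve as reservoirs. The initial one-particle density matrix $\gamma_0\geq0$ does not depend on the motion and satisfies $\|\gamma_0-\mathrm{Op}\,n_0(x/L,|p|)\|\to0$, where Op is the Weyl quantization. Local Fermi–Dirac states are examples.

Let $\gamma(t)=U(t,0)\gamma_0U(0,t)$, where $U$ is the propagator of Eq. (3). The density and the current, resolved in speed, are

$$\rho_N(s)[f]=\frac{\pi h}L\mathrm{Tr}\big[\gamma(N^2s)\,\mathrm{Op}\,f(x/L,|p|)\big],\qquad J_N(s)[f]=\frac{\pi h}L\mathrm{Tr}\big[\gamma(N^2s)\,\mathrm{Op}\big(pf(x/L,|p|)\big)\big].$$

One more coefficient is needed. Consider a classical particle of speed $v$, in its stationary state, in the infinite row of barriers at rest. At each collision it is reflected with probability $R(v)$. Let $t_i$, $m_i$ and $\sigma_i=\pm1$ be the time, the barrier and the incoming direction of its $i$-th collision. Set

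$$B(v)=\lim_{t\to\infty}\frac2t\,\mathbb E\Big(\sum_{\text{reflections},\ 0\le t_i\le t}\sigma_i\,\dot\xi_{m_i}(t_i)\Big)^2. \tag{5}$$

**Theorem.** *Let $D(v)=vT(v)/2R(v)$. The function $B$ is smooth and positive, and the problem*

$$\partial_sn=D(v)\,\partial_y^2n+\lambda^2\partial_v\big(B(v)\,\partial_vn\big),\qquad n|_{y=0}=n_L,\quad n|_{y=1}=n_R,\quad n|_{s=0}=n_0 \tag{6}$$

*has a unique bounded weak solution on $0<y<1$, $v>0$. In the limit (4), for every $s\ge0$ and all smooth $f(y,v)$ and $\varphi(s,y,v)$ compactly supported in the open domains,*

$$\rho_N(s)[f]\to\iint n(s)f\,dy\,dv,\qquad \int L\,J_N(s)[\varphi]\,ds\to\iiint D\,n\,\partial_y\varphi\,ds\,dy\,dv \tag{7}$$

*in mean square with respect to the random motion.*

The second limit is the Fourier law (1) in weak form. For $\lambda=0$ the first is the diffusion equation. Both limits are deterministic, so they describe a single realization with high probability.

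The classical random flight and the diffusion in speed caused by moving scatterers (Fermi acceleration) are known [12]. We also borrow perturbed test functions, as used in [9], and block averaging from the theory of hydrodynamic limits [13]. The new step is a reduction of Eq. (3) to a balance law for intensities, with an error small enough for diffusive times.

## Theory

We fix a compact interval of positive speeds whose interior contains all speeds being tested. Constants may depend on this interval and on $s$. A bound on a test function is meant to hold for each of its derivatives as well. A random quantity is called $o(N^j)$ if its mean-square norm $\|\cdot\|_2$ is. "Negligible" means $O(N^{-j})$ for every $j$. By Eq. (4), $\varepsilon\le C/N$ and $hN\to0$.

The propagator exists by Kisyński's theorem [14]: closed semibounded forms with a fixed domain, twice continuously differentiable in time, generate a unique unitary propagator that preserves this domain. The theorem applies after a change of variable which fixes the barriers and is a translation near each of them. We use the propagator through the identity

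$$\frac{d}{dt}U(0,t)\Psi(t)=U(0,t)\Big(\partial_t+\frac ihH(t)\Big)\Psi(t). \tag{8}$$

### The waves between the scatterers

A *packet* with focus $(t,x)$ and profile $c\in C_c^\infty(\mathbb R\setminus0)$ is the free solution $\Theta(t')$ with momentum wavefunction $c(p)\exp\{-i[px+p^2(t'-t)/2]/h\}$. Its *rays* are $x+p(t'-t)$ with $p\in\operatorname{supp}c$. At a distance $r\ge|t'-t|/C$ from all the rays, integration by parts in $p$ gives

$$|\Theta|+|h\,\partial_x\Theta|\le C_j\,h^{-1/2}(1+r/h)^{-j}\quad\text{for every }j. \tag{9}$$

Gap $m$ lies between $X_m$ and $X_{m+1}$, and gaps $0$ and $N$ are the reservoirs. Let $\chi_m(x)$ rise smoothly from 0 to 1 in the middle third of $[x_m,x_{m+1}]$. For a packet focused within a bounded distance of $x_m$, define

$$A_m\Theta=\int_{\mathbb R}U(0,t')\,\frac ih[H_0,\chi_m]\,\mathrm{sgn}(p)\,\Theta(t')\,dt'. \tag{10}$$

The integrand is bounded in norm. By Eq. (9), the times $|t'-t|>t_0$ contribute negligibly for some constant $t_0$. Hence $\|A_m\Theta\|\le C$.

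**Lemma 1.** *Suppose that at time $t_1$ all rays of $\Theta$ lie in gap $m$, at a distance at least $r\ge|t_1-t|/C$ from the barriers. Then $A_m\Theta=U(0,t_1)\Theta(t_1)+O((1+r/h)^{-j})$ for every $j$.*

*Proof.* We may assume that $r/h$ is large and, by symmetry, that $p>0$. Let $\omega$ be a cutoff to the gap which moves with the barriers, vanishes near them, and reaches 1 within a distance $O(h)$. Integrate Eq. (8) with $\Psi=\omega\chi_m\Theta$ over $t'<t_1$, and with $\Psi=\omega(\chi_m-1)\Theta$ over $t'>t_1$.

The left sides add up to $U(0,t_1)\omega\Theta(t_1)$. The terms with derivatives of $\chi_m$ add up to $A_m\Theta$. The terms with derivatives of $\omega$ lie at the right barrier for $t'<t_1$ and at the left barrier for $t'>t_1$. In both cases they are at a distance at least $c(r+|t'-t_1|)$ from the rays. By Eq. (9) their norm is at most $C_jh^{-1}(1+(r+|t'-t_1|)/h)^{-j-1}$, which integrates to the stated bound. Eq. (9) also bounds $(1-\omega)\Theta(t_1)$. ∎

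For a kernel $k(p,p')=c(p)\overline{c'(p')}$, put $w_m(t,x)[k]=\langle A_m\Theta',\gamma_0A_m\Theta\rangle$, with both packets focused at $(t,x)$. By Fourier series, every $k\in C_c^\infty((\mathbb R\setminus0)^2)$ is a rapidly convergent sum of such products. The definition and the packet estimates therefore extend to all such $k$. The same expansion bounds the trace norm of $k$ by finitely many of its derivatives.

For a function $g(p)$ we write

$$w_m[g]=w_m[k_g],\qquad k_g(p,p')=g\big(\tfrac{p+p'}2\big)\varkappa(p-p').$$

Here $\varkappa$ is a fixed even cutoff, equal to 1 near 0, whose support is much smaller than the lowest speed. Since $A_m$ is linear and does not depend on the focus,

$$|w_m[g]|\le C,\qquad \partial_tw_m[g]+\partial_xw_m[pg]=0. \tag{11}$$

If $A_m\Theta$ is replaced by $U(0,t)\Theta(t)$, we obtain $w(t,x)[g]$. This is the Weyl symbol of $\gamma(t)$, integrated against $g$ and smoothed in $x$ on the scale $h$. Lemma 1 with $t_1=t$ gives $\int_{X_m}^{X_{m+1}}|w[g]-w_m[g]|\,dx=O(h)$. Thus, for smooth $F=O(1)$ supported in the sample,

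$$2\pi h\,\mathrm{Tr}[\gamma(t)\,\mathrm{Op}F]=\mathcal M_t[F]+O(hN),\qquad \mathcal M_t[F]:=\sum_{m=1}^{N-1}\int_{X_m}^{X_{m+1}}w_m(t,x)[F]\,dx. \tag{12}$$

Lemma 1 with $t_1=0$ shows that the waves arriving from the reservoirs have evolved freely. For $t\ge C$ and $g$ supported in $p>0$, this gives

$$w_0(t,X_1)[g]=\int n_Lg\,dp+o(1) \tag{13}$$

uniformly in $t$. The same holds at the right end for $p<0$, with $n_R$.

### A single moving scatterer

Fix $m$ and $t$. Let $u=u_m(t)=\dot X_m(t)$, and let $q=p-u$ be the relative momentum. Given $c(q)$, take the packet with focus $(t,X_m(t))$ and profile $c(p-u)$. Define $A^{\rm in}c$ by applying $A_{m-1}$ to its part with $q>0$ and $A_m$ to its part with $q<0$. Define $A^{\rm out}c$ with the two gaps exchanged. The unitary scattering matrix of a barrier at rest is $(Sc)(q)=\mathsf t(|q|)c(q)+\mathsf r(q)c(-q)$.

**Lemma 2.** $A^{\rm out}Sc=A^{\rm in}c+O(\varepsilon h)$.

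*Proof.* Pass to the inertial frame tangent to the barrier's path at time $t$. Measure time $\tau$ and position $z$ from the focus in units of $h$. The barrier is then at $z_0(\tau)$, where $z_0(0)=z_0'(0)=0$, $|z_0'|\le C\varepsilon$ and $|z_0''|\le C\varepsilon h$.

Let $\Phi$ be the exact solution for a barrier at rest with incoming profile $c$. It equals free solutions $\Phi_L$ and $\Phi_R$ on the two sides of the barrier. Integration by parts in $q$ shows that $\Phi$ decays rapidly in $\tau$ for bounded $z$. It also shows that $\Phi_{L/R}$ and their derivatives decay rapidly for $|z|\le C+C\varepsilon|\tau|$. Take $\omega\in C_c^\infty$ equal to 1 near an interval containing the barrier, and set

$$\Psi=\omega(z-z_0)\,e^{iz_0'(z-z_0)}\Phi(\tau,z-z_0)+\big(1-\omega(z-z_0)\big)\Phi_{L/R}(\tau,z).$$

The function $e^{iz_0'(z-z_0)}\Phi(\tau,z-z_0)$ obeys the matching conditions of the moving barrier. It solves the corresponding equation up to the term $z_0'^2/2-z_0''(z-z_0)$ times itself. On the support of $\omega'$ it differs from $\Phi_{L/R}$, together with its derivative, by $|z_0|+|z_0'|$ times a rapidly decaying function. So $\Psi$ solves the one-barrier equation with an error whose norm has time integral $O(\varepsilon h)$.

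Return to the original frame and integrate Eq. (8) for $(\chi_{m-1}-\chi_m)\Psi$ over all times. This function vanishes near the other barriers and tends to zero as $t'\to\pm\infty$. We obtain $A_{m-1}\mathrm{sgn}(p)\Phi_L-A_m\mathrm{sgn}(p)\Phi_R=O(\varepsilon h)$. Separating the incoming and outgoing parts gives the lemma. ∎

Define $w_m^{\rm in}[k]$ and $w_m^{\rm out}[k]$ for kernels $k(q,q')$ as before, using $A^{\rm in}$ and $A^{\rm out}$. By Lemma 2, $w_m^{\rm out}[k]=w_m^{\rm in}[S^*kS]+O(\varepsilon h)$.

Write $\check g(q)=g(-q)$. On the line $q'=q$ the kernel $S^*k_gS$ equals $Tg+R\check g$. On the line $q'=-q$ it equals $\bar{\mathsf t}\mathsf r\,(g-\check g)$, by unitarity. A smooth kernel that vanishes on both lines and is supported away from the origin is divisible by $q^2-q'^2$. Therefore

$$w_m^{\rm out}[g]=w_m^{\rm in}[Tg+R\check g]+Z_m(t)+w_m^{\rm in}\big[\tfrac12(q^2-q'^2)\tilde k\big]+O(\varepsilon h), \tag{14}$$

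where $\tilde k$ is smooth and depends linearly and continuously on $g$, and

$$Z_m(t)=w_m^{\rm in}\big[\bar{\mathsf t}\mathsf r\,(g-\check g)(q)\,\varkappa(q+q')\big].$$

The third term in Eq. (14) is almost a time derivative. Indeed, differentiating the packet with respect to its moving focus gives

$$i\,w_m^{\rm in}\big[\tfrac12(q^2-q'^2)\tilde k\big]=h\frac d{dt}w_m^{\rm in}[\tilde k]-h\,w_m^{\rm in}\big[\partial_t\tilde k-\dot u_m(\partial_q+\partial_{q'})\tilde k\big]. \tag{15}$$

### The interference term

The term $Z_m$ is the interference of the waves arriving from the two sides, which was discarded in Ref. 2. It is small because those waves left their previous collisions before the barrier's present position was decided. Test functions may depend on the motion. In that case their bounds include derivatives in the variable $\eta$ of (M2), attached to any barrier and any time.

**Lemma 3.** *If $g_m(t,q)-g_m(t,-q)=O(\theta)$, then $\big\|\sum_m\int_0^{N^2s}Z_m\,dt\big\|_2\le C\theta N^{3/2}$.*

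*Proof.* We have $|Z_m|\le C\theta$. Choose $\delta$ so small that no ray travels farther than $d_-/4$ in time $\delta$. The times $t<\delta$ contribute $O(\theta N)$. For $t\ge\delta$, Lemma 1 with $t_1=t-\delta$ gives, up to $\theta$ times a negligible error,

$$Z_m(t)=\mathrm{Tr}\big[\gamma^{\rm in}(t)K_m(t)\big],\qquad\gamma^{\rm in}(t)=e^{-i\delta H_0/h}\gamma(t-\delta)\,e^{i\delta H_0/h}.$$

After translation by $x_m$, the momentum kernel of $K_m(t)$ is $\exp[-i(p-p')\varepsilon\xi_m(t)/h]$ times a smooth $O(\theta)$ factor supported where $|p-p'|\ge c>0$. We use this expression for $Z_m$ from now on.

Consider $\mathbb E[Z_m(t)\overline{Z_{m'}(t')}]$ with $\delta\le t'\le t$, where either $m'\ne m$ or $t'\le t-\delta$. Let $\eta$ be the Gaussian attached to barrier $m$ at time $t$. None of $\gamma^{\rm in}(t)$, $\gamma^{\rm in}(t')$, $X_{m'}(t')$ and $u_{m'}(t')$ depends on $\eta$. Thus $Z_{m'}(t')$ has $\eta$-derivatives $O(\theta)$.

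Integrate by parts $j$ times in $\eta$ in the kernel of $\mathbb E_\eta[\overline{Z_{m'}(t')}K_m(t)]$. This gains $(h/\varepsilon)^j$, at the price of powers of $\eta$ and $1/|\partial_\eta\xi_m(t)|$, which have finite expectation. The derivatives in $p,p'$ needed for the trace norm cost a fixed power of $\varepsilon/h$. Since $\|\gamma^{\rm in}\|\le C$ and $h/\varepsilon\le N^{-\nu}$, the correlation is $\theta^2$ times a negligible quantity.

The remaining pairs have $m=m'$ and $|t-t'|<\delta$. They contribute $O(\theta^2N^3)$. ∎

### The balance law

Let $F=(F_m(t,x,p))_{0\le m\le N}$ be smooth on each closed gap, with jumps allowed at the barriers. At barrier $m$, let $F^{\rm in}(q)$ and $F^{\rm out}(q)$ be its values at momentum $q+u_m$, on the side where this momentum is incoming and outgoing respectively. Define

$$\mathcal C_mF=|q|\big[TF^{\rm out}(q)+RF^{\rm out}(-q)-F^{\rm in}(q)\big],$$

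$$\mathcal B_t[F]=w_0(t,X_1)[(p-u_1)F_0]-w_N(t,X_N)[(p-u_N)F_N].$$

Call $F$ *admissible* if $F=O(1)$, $\partial_tF=O(1/N)$ and $F^{\rm out}(q)-F^{\rm out}(-q)=O(1/N)$. For admissible $F$ we claim that

$$\mathcal M_t[F]\Big|_0^{N^2s}=\int_0^{N^2s}\Big\{\mathcal M_t[(\partial_t+p\partial_x)F]+\sum_{m=1}^Nw_m^{\rm in}[\mathcal C_mF]+\mathcal B_t[F]\Big\}dt+o(N). \tag{16}$$

To see this, differentiate $\mathcal M_t[F]$ using Eq. (11). The endpoint terms add up to $\mathcal B_t[F]+\sum_m(w_m^{\rm out}[|q|F^{\rm out}]-w_m^{\rm in}[|q|F^{\rm in}])$. Apply Eq. (14) with $g=|q|F^{\rm out}$, for which $\partial_tg=O(1/N)$. By Lemma 3 the interference contributes $O(N^{1/2})$. By Eq. (15) the other errors total $O(hN+hN^3(\varepsilon+1/N))=O(hN^2)=o(N)$.

### Local equilibrium

For $g=g(s',v)$, let $\bar w_m^\pm[g]$ be the integral over $s'\in[0,s]$ of $w_m(N^2s',x)[g\,1_{\pm p>0}]$. Integrating Eq. (11) in space and time shows that this is independent of $x$ up to $o(1)$, whether $x$ is fixed or follows a barrier. Eqs. (14) and (15), with Lemma 3 for $\theta=1$, give

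$$\bar w_m^+=T\bar w_{m-1}^++R\bar w_m^-+o(1),\qquad\bar w_{m-1}^-=R\bar w_{m-1}^++T\bar w_m^-+o(1), \tag{17}$$

uniformly in $m$ and over bounded families of $g$. These are the intensity relations proposed in Ref. 2, now proved for time averages in one medium.

Put $j_m=\bar w_m^+-\bar w_m^-$. Then $j_m-j_{m-1}=o(1)$ and $\bar w_m^+-\bar w_{m-1}^+=-(R/T)j_m+o(1)$. Summing over $K$ consecutive gaps and using Eq. (11) gives $\|j_m[g]\|_2\le C/K+o(1)$ for every fixed $K$. Hence $j_m=o(1)$, and the $\bar w_m^\pm$ of gaps a bounded distance apart agree up to $o(1)$. By Eq. (13), both directions carry $n_L$ at the left end and $n_R$ at the right end.

Define $n_N(s)[f]=(2N)^{-1}\mathcal M_{N^2s}[f(s,m/N,|p|)]$. Call $b_m(x,p)$ *local* if it is a smooth function of $(x-x_m,p)$ that depends continuously on finitely many spacings around $m$, by the same rule for every $m$. Let $\langle b\rangle(v)$ be the mean of $\frac12\sum_\pm\int_{x_m}^{x_{m+1}}b_m(x,\pm v)\,dx$ over the spacings. Then

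$$\frac1{2N}\int_0^s\mathcal M_{N^2s'}[bf]\,ds'=\int_0^sn_N[\langle b\rangle f]\,ds'+o(1),\qquad\frac1{2N}\int_0^s\sum_mw_m^{\rm in}[f]\,ds'=\int_0^sn_N[f]\,ds'+o(1). \tag{18}$$

Indeed, divide the row into blocks of $K$ gaps. Within a block, all the $\bar w_m^\pm$ may be replaced by one of them, and $m/N$ may be held fixed. The remaining error is bounded by the average deviation, in a fixed $C^j$ norm, of the block means of $\frac12\sum_\pm\int b_m\,dx$ and of the spacings from $\langle b\rangle$ and 1. By the ergodic theorem this vanishes when $N\to\infty$ and then $K\to\infty$.

### The Doppler shifts

Each reflection changes the speed by $O(\varepsilon)$, and there are about $N^2$ reflections. We must show that these changes cancel to first order.

Let $\Gamma(t)=\mathbb E\,\dot\xi(0)\dot\xi(t)$, which vanishes for $|t|\ge\ell$. The classical flight preserves the uniform distribution of position and direction, and its collision rate is $v$. Expanding the square in Eq. (5) gives

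$$B(v)=2vR\;\mathbb E^0\Big[\Gamma(0)+2\sum_{j<i}{}'\,\sigma_i\sigma_j\,\Gamma(t_i-t_j)\Big]. \tag{19}$$

Here $\mathbb E^0$ is the stationary average seen from a collision $i$, and the primed sum runs over earlier reflections at the same barrier.

A reflection separated by more than $\ell$ from all other reflections at its barrier contributes an uncorrelated term of variance $\Gamma(0)$ to Eq. (5). Such reflections occur at a positive rate, and $\Gamma(0)>0$ by (M2). Hence $B>0$. The mean number of further reflections within a time $\ell$ after a given one is at most $Rv\ell/d_-$, which is bounded in $v$. Hence $B(v)\le Cv$ for all $v>0$.

**Lemma 4.** *Let $Y_m(t,q)=O(\theta)$ be deterministic, with $\theta\le1$, and let $Y_m=O(1/N)$ within any bounded distance of the two ends. Put $\mathcal S[Y]=\sum_m\int_0^{N^2s}u_m\,w_m^{\rm in}[Y_m]\,dt$. Then $\|\mathcal S[Y]\|_2\le C\theta N+o(N)$. If $Y_m=-2qR(|q|)\,g(t/N^2,m/N,|q|)$ with $g=0$ at $y=0,1$, then*

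$$\frac{\mathcal S[Y]}{2N}=\lambda^2\int_0^sn_N\big[\partial_v(Bg)\big]\,ds'+o(1). \tag{20}$$

*Proof.* Extend the row to the whole line, with $Y_m=0$ at the added barriers. Start a classical flight at $(t,x,p)$ among the *moving* barriers. At each collision its relative momentum $q_i$ is reversed with probability $R(|q_i|)$. Let $\mathbb E^{\rm cl}$ average over these choices only. Fix $\Lambda>t_0+2\ell$ and a smooth $\zeta$ that equals 1 up to $\Lambda$ and 0 beyond $\Lambda+1$. Define

$$G(t,x,p)=\mathbb E^{\rm cl}\sum_i\zeta(t_i-t)\,u_{m_i}(t_i)\,\frac{Y_{m_i}(t_i,q_i)}{|q_i|}. \tag{21}$$

Only speeds within $O(\varepsilon)$ of the support of $Y$ contribute, and only boundedly many collision sequences occur. For each sequence, the implicit function theorem makes the collision data smooth in $t,x,p,\varepsilon$ and $\eta$, with bounded derivatives. This remains true for $x$ slightly outside the gap. Thus $G=O(\varepsilon)$ is admissible.

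Separating the first collision gives $\mathcal C_mG=-u_mY_m$. The function $G^\flat=(\partial_t+p\partial_x)G$ is given by Eq. (21) with $-\zeta'$ in place of $\zeta$. Also $\mathcal M_t[G]=O(1)$ and $\mathcal B_t[G]=O(\varepsilon/N)$. Eq. (16) therefore yields

$$\mathcal S[Y]=\int_0^{N^2s}\mathcal M_t[G^\flat]\,dt+o(N).$$

Expand $G^\flat=\varepsilon G_1+\varepsilon^2G_2+O(\varepsilon^3)$. The remainder contributes $O(1)$. In $G_1$ and $G_2$ the collision times are those of the barriers at rest. Each term of $G_1$ is a deterministic multiple of some $\dot\xi_{m_i}(t_i)$ with $t_i\ge t+\Lambda$. Each term of $G_2$ is a deterministic multiple of such a late factor, $\dot\xi$ or $\ddot\xi$, times a factor $\xi$ or $\dot\xi$ at a time $t_j\le t_i$.

Let $\mathcal F_t$ be generated by the motion up to time $t$. The late factor has mean zero, so (M1) gives $\mathbb E[G_1|\mathcal F_{t+t_0}]=0$. We also have $\mathbb E[G_2|\mathcal F_{t+t_0}]=\mathbb EG_2$. Indeed, if $t_j>t+t_0+\ell$, the whole product is independent of $\mathcal F_{t+t_0}$. Otherwise the late factor is independent of $\mathcal F_{t+t_0+\ell}$, and both expectations vanish.

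Truncate Eq. (10) to $|t'-t|\le t_0$, at negligible cost. Then $w_m(t,x)$ is $\mathcal F_{t+t_0}$-measurable, and

$$\Xi_m(t)=\int_{X_m}^{X_{m+1}}w_m\big[\varepsilon G_1+\varepsilon^2(G_2-\mathbb EG_2)\big]dx$$

is $O(\varepsilon)$, is $\mathcal F_{t+\Lambda+1}$-measurable, and has mean zero given $\mathcal F_{t+t_0}$. For $t'\le t$ it is therefore orthogonal to $\Xi_{m'}(t')$ when $t-t'>\Lambda+1$. The same is true when $|m-m'|>C$, since we may then also condition on the full motion of the barriers near $m'$. Hence $\|\sum_m\int\Xi_m\,dt\|_2^2\le C\varepsilon^2N^3\le CN$, and

$$\mathcal S[Y]=\varepsilon^2\int_0^{N^2s}\mathcal M_t[\mathbb EG_2]\,dt+o(N). \tag{22}$$

Since $\mathbb EG_2=O(\theta)$, the first claim follows.

For the second claim, $Y_{m_i}/|q_i|=-2\sigma_iRg$. Outside boundedly many gaps at the ends, stationarity gives $\mathbb EG_2=b^{(1)}\partial_vg+b^{(0)}g+O(1/N)$, with local $b^{(1)},b^{(0)}$ independent of $g$ and $t$. The derivative $\partial_vg$ arises only from the expansion

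$$|q_i|=v-\varepsilon\sigma_i\dot\xi_{m_i}(t_i)-2\varepsilon\sum_{\text{reflections }j<i}\sigma_j\dot\xi_{m_j}(t_j)+O(\varepsilon^2).$$

It follows that

$$b^{(1)}=-2R\;\mathbb E^{\rm cl}\sum_i\zeta'(t_i-t)\Big[\Gamma(0)+2\sum_{j<i}{}'\,\sigma_i\sigma_j\,\Gamma(t_i-t_j)\Big].$$

The average $\langle\cdot\rangle$ starts the flight in its stationary state, and $\int\zeta'=-1$. So $\langle b^{(1)}\rangle=B$ by Eq. (19), which also shows that $B$ is smooth. By Eqs. (18) and (22),

$$\frac{\mathcal S[Y]}{2N}=\lambda^2\int_0^sn_N\big[B\,\partial_vg+\langle b^{(0)}\rangle g\big]\,ds'+o(1).$$

It remains to identify $\langle b^{(0)}\rangle$ when $\lambda>0$. Repeat the computation for the uniform distribution $w_m[g]=\int g\,dp$, which satisfies Eq. (16) exactly. For this distribution $\mathcal S[Y]=0$, because $Y$ is odd in $q$. Thus $\iiint(B\,\partial_vg+\langle b^{(0)}\rangle g)=0$ for every $g$, which means $\langle b^{(0)}\rangle=B'$. ∎

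### The diffusion equation

For smooth $f(s,y,v)$, compactly supported in $v>0$, take the admissible function

$$F^f_m=\Big(f+\frac{D(|p|)}{Np}\,\partial_yf\Big)\Big(\frac t{N^2},\frac mN,|p|\Big). \tag{23}$$

Write it as $f_m+\mathrm{sgn}(p)\,e_m$, where $e_m=(T/2RN)\,\partial_yf$. For a barrier at rest,

$$\frac{\mathcal C_mF^f}{|q|}=T(e_m-e_{m-1})+\begin{cases}T(f_m-f_{m-1})-2Re_{m-1},&q>0,\\ 2Re_m-T(f_m-f_{m-1}),&q<0.\end{cases}$$

In both cases this equals $N^{-2}(T^2/2R+T/2)\,\partial_y^2f+O(N^{-3})$, and $T^2/2R+T/2=T/2R$.

For a moving barrier, split $F^f$ into $f_m$, taken on both sides, and a remainder $O(1/N)$. The first part contributes $|q|R\,[f_m(|u_m-q|)-f_m(|u_m+q|)]$, which is odd in $u_m$. Expanding both parts in $u_m=O(1/N)$ gives

$$\mathcal C_mF^f=N^{-2}D\,\partial_y^2f+u_m\big(-2qR\,\partial_vf+Y'_m\big)+O(N^{-3}), \tag{24}$$

with $Y'_m=O(1/N)$ deterministic.

Now let $f$ vanish at $y=0,1$. Insert $F^f$ in Eq. (16) and divide by $2N$. Use Eq. (18), Lemma 4, and local equilibrium at the two ends. The result is

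$$n_N[f]\Big|_0^s=\int_0^s\Big\{n_N\big[\partial_sf+D\partial_y^2f+\lambda^2\partial_v(B\partial_vf)\big]+\int D\big(n_L\,\partial_yf|_{y=0}-n_R\,\partial_yf|_{y=1}\big)dv\Big\}ds'+o(1). \tag{25}$$

Without the error term, this is the weak form of Eq. (6). Moreover $n_N(0)[f]\to\iint n_0f$ by Eq. (12).

*Uniqueness.* Let $\hat n_j(s,v)$ be the $j$-th sine coefficient in $y$ of the difference of two bounded weak solutions. It solves $\partial_s\hat n_j=\lambda^2\partial_v(B\partial_v\hat n_j)-\pi^2j^2D\hat n_j$ with zero initial data. It therefore vanishes if $\lambda=0$.

If $\lambda>0$, extend $\hat n_j$ by zero to $s<0$. It is then smooth, by interior parabolic regularity. Let $P(v)>0$ be smooth and equal to $|\int_1^vdv'/B(v')|$ outside a compact interval. Since $B\le Cv$, $P$ tends to infinity at both ends of $(0,\infty)$, while $(BP')'$ is bounded. The maximum principle gives $|\hat n_j|\le c\,(P+Cs)$ for every $c>0$. Hence $\hat n_j=0$.

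*Convergence.* We first check that limits are bounded functions. Take $f=\phi(y)g(v)^2$ with $\phi\ge0$. For each direction, the kernel $k_{g^2}$ differs from the rank-one kernel $g(p)g(p')$ by a multiple of $p-p'$. This factor acts on $w$ as $ih\partial_x$ and disappears in the limit. Therefore $|n_N[f]|\le\|\gamma_0\|\iint f+o(1)$, and mollification shows that every limit is bounded. By Eq. (11), no mass concentrates at $y=0,1$ or at a single time.

Let $Q_N$ be any real random variables with $\|Q_N\|_2\le1$. Every subsequence has a further subsequence along which $\mathbb EQ_N\to c$ and $\mathbb E[Q_Nn_N]$ converges weakly in $(s,y,v)$. By Eq. (25), the limit is a bounded weak solution with data $c\,n_0$. The choice $Q_N=1$ proves that a solution $n$ exists. In general, uniqueness identifies the limit as $c\,n$.

Eq. (25) now gives $\mathbb E[Q_N(n_N(s)[f]-\iint n(s)f)]\to0$ for each $s$. Since $Q_N$ is arbitrary, this is mean-square convergence. Finally, $\rho_N-n_N\to0$ by Eq. (12), because $L/N\to1$ and $\max_m|x_m/L-m/N|\to0$. This proves the first limit in Eq. (7).

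### The Fourier law

Given $\varphi$, put $f=\int_0^y\varphi\,dy'$ and apply Eq. (16) to

$$F=f(t/N^2,x/L,|p|)-F^f,$$

with $s$ beyond the support of $\varphi$. This function is admissible. It vanishes near both ends of the row and at the initial and final times. It satisfies $(\partial_t+p\partial_x)F=p\varphi/L+o(N^{-2})$.

The first part of $F$ is continuous across the barriers, so its collision term is $-2u_mqR\,\partial_vf(t/N^2,x_m/L,|q|)+O(N^{-3})$. Subtracting Eq. (24) gives

$$\mathcal C_mF=-N^{-2}D\,\partial_y\varphi+u_mY_m+O(N^{-3}),$$

where $Y_m=o(1)$ is deterministic and vanishes near the ends. By Lemma 4, $\mathcal S[Y]=o(N)$. Dividing Eq. (16) by $2N$ and using Eq. (18), we find

$$\frac N{2L}\int\mathcal M_{N^2s}[p\varphi]\,ds=\int n_N[D\,\partial_y\varphi]\,ds+o(1). \tag{26}$$

By Eq. (12), $LJ_N[\varphi]=\frac12\mathcal M[p\varphi]+O(hN)$, and $hN\to0$. This gives the second limit in Eq. (7) and completes the proof of the theorem. ∎

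For $\lambda=0$, the solution of Eq. (6) relaxes as $s\to\infty$, at each speed, to

$$n=(1-y)\,n_L+y\,n_R,\qquad J=D\,\frac{n_L-n_R}L. \tag{27}$$

For $\lambda>0$, this profile solves Eq. (6) only if $(Bn_L')'=(Bn_R')'=0$. Since $\int dv/B$ diverges, bounded $n_L$ and $n_R$ must then be independent of the speed. For thermal reservoirs, the condition $N\varepsilon\to0$ for a linear stationary profile is therefore sharp.

## Delta-function scatterers

For $V=\alpha\delta$, the case simulated in Ref. 2, we have $T=v^2/(v^2+\alpha^2)$. Hence

$$D=\frac{v^3}{2\alpha^2},\qquad\text{and}\qquad B=\frac{2\alpha^2v\,\Gamma(0)}{v^2+\alpha^2}\quad\text{when }v\ell\le2d_-. \tag{28}$$

At higher speeds a particle can return to a barrier within its correlation time, and Eq. (19) includes these returns. In the units $\hbar=2m=1$, the first formula reads $D=4ak^3/\alpha^2$, the value proposed in Ref. 2.

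Take Fermi–Dirac reservoirs $n_F$ with a common chemical potential $\mu$ and temperatures $\tilde T_L$ and $\tilde T_R$. Weight the current in Eq. (27) by $v^2/2-\mu$, and remove the cutoff on speeds after the limits. To first order in the temperature difference, the heat current is

$$J_Q=\kappa\,\frac{\tilde T_L-\tilde T_R}L,\qquad\kappa=\frac1{2\pi h\alpha^2}\int_0^\infty v^3\Big(\frac{v^2}2-\mu\Big)\frac{\partial n_F}{\partial\tilde T}\,dv. \tag{29}$$

Finally we compare with the frozen medium, following the standard argument for random stacks [3]. Freeze the barriers at $X_m(0)$ and fix $v$. Let $T_j$ be the transmission probability of the first $j$ barriers. Summing the multiple reflections gives

$$\sqrt{T_{j+1}}=\frac{\sqrt{T_j\,T}}{\big|1-\sqrt{R(1-T_j)}\,e^{i\phi}\big|},$$

where $\phi$ is $2vX_{j+1}(0)/h$ plus a function of the earlier positions. By (M2) and integration by parts, the conditional density of $\phi$ modulo $2\pi$ tends uniformly to $1/2\pi$.

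The circular mean of $|1-re^{i\phi}|^{-1}$ increases with $r<1$, by subharmonicity. At $r=\sqrt R$ it is strictly smaller than the root mean square, which equals $T^{-1/2}$. For large $N$ it follows that

$$\mathbb E\,T_N\le\mathbb E\sqrt{T_N}\le e^{-cN}. \tag{30}$$

The frozen ensemble thus carries an exponentially small current. The moving medium has the same distribution of positions at every instant, yet it carries the current (27).

## Summary

We derived the Fourier law and the time-dependent diffusion equation from the Schrödinger equation of strong, slowly vibrating barriers, with coefficient $D=avT/2R$. The density and the time-averaged current are self-averaging, and the number of barriers may be as large as any power of $ka$ below the first. The interference is removed by the motion between successive collisions, which an average over frozen media does not reproduce. When $N\varepsilon$ tends to a positive limit, the Doppler shifts add a diffusion in speed with coefficient (5), and the linear profile is lost.

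The result is a scaling limit for states of bounded occupation, tested on bounded ranges of nonzero speed. It does not cover a strictly monochromatic beam or vibrations as small as a wavelength.

## References

1. R. Landauer, Phil. Mag. **21**, 863 (1970).
2. E. Granot, N. Cohen and S. Sternklar, arXiv:0812.5109.
3. M. V. Berry and S. Klein, Eur. J. Phys. **18**, 222 (1997); Y. Lu, C. Miniatura and B.-G. Englert, arXiv:0907.5557.
4. A. A. Golubentsev, Sov. Phys. JETP **59**, 26 (1984); E. Kogan, arXiv:cond-mat/0703801; Y. Zhang, A. M. Graf, A. Aydin, J. Keski-Rahkonen and E. J. Heller, arXiv:2411.18768.
5. F. Bonetto, J. L. Lebowitz and J. Lukkarinen, arXiv:math-ph/0307035; D. Roy and A. Dhar, arXiv:cond-mat/0611274.
6. M. Michel, G. Mahler and J. Gemmer, arXiv:cond-mat/0510471.
7. L. Erdős, M. Salmhofer and H.-T. Yau, arXiv:math-ph/0512014.
8. Y. Kang and J. Schenker, J. Stat. Phys. **134**, 1005 (2009); J. Schenker, arXiv:1406.4932.
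9. G. Bal, G. Papanicolaou and L. Ryzhik, arXiv:nlin/0108023.
10. L. Borcea and K. Sølna, arXiv:1408.3749.
11. C. Cacciapuoti, D. Fermi and A. Posilicano, arXiv:1907.05801.
12. H. van Beijeren, Rev. Mod. Phys. **54**, 195 (1982); F. Bouchet, F. Cecconi and A. Vulpiani, arXiv:cond-mat/0307139.
13. C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999).
14. J. Kisyński, Studia Math. **23**, 285 (1964); for its use with moving delta potentials, see A. Duca and C. Castro, arXiv:2107.03929.
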